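\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ccl}{\operatorname{ccl}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb E}
\setlist[enumerate]{label=\rm(\roman*)}

\title{Optimal dense and complete minors via crux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have average degree $d>0$, and let $C_\alpha(G)$ be its $\alpha$-crux. We prove that $G$ has a minor of average degree $\Omega((1-\alpha)\sqrt{dC_\alpha(G)})$ and a complete minor of order $\Omega((1-\alpha)\sqrt{dC_\alpha(G)/\log(d+2)})$, with absolute implied constants. The factors $1-\alpha$ and $\sqrt{\log d}$ are both necessary. The bounds follow from an optimal theorem on separators that consist of vertices and edges.
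\end{abstract}

\section{Introduction}

A graph $J$ is a \emph{minor} of $G$ if its vertices can be represented by disjoint connected vertex sets of $G$, the \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. We write $\nabla(G)$ for the largest average degree of a minor of $G$, and $\ccl(G)$ for the largest order of a complete minor.

Kostochka~\cite{Ko} and Thomason~\cite{Th} showed that average degree $d$ forces $\ccl(G)=\Omega(d/\sqrt{\log d})$. Much more is true when $G$ expands or is locally sparse~\cite{KS,NPS}. Answering a question of Krivelevich and Nenadov~\cite{KN}, Li, Xu and Zhou~\cite{LXZ} proved that an $n$-vertex graph with maximum degree at most $D$ and Cheeger constant at least $\varepsilon D$ has $\ccl(G)=\Omega_\varepsilon(\sqrt{nD/\log D})$. For vertex expansion, Lin~\cite{Lin} and, independently, Conroy, Le and Spalding-Jamieson~\cite{CLS} recently settled a conjecture of Alon, Seymour and Thomas~\cite{AST}: every $n$-vertex graph has a balanced separator of size $O(\ccl(G)\sqrt n)$.

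For $0<\alpha<1$, the \emph{$\alpha$-crux} $C_\alpha(G)$ is the least number of vertices in a subgraph of average degree at least $\alpha d(G)$; see~\cite{LM,Crux}. Wang and Yang~\cite{WY} proved that $\nabla(G)\ge c_\alpha\sqrt{d(G)C_\alpha(G)}$, with $c_\alpha$ of order $(1-\alpha)^{16}$. Passing from their minor to a complete one costs a factor $\sqrt{\log C_\alpha(G)}$, which is not bounded in terms of $d(G)$. We determine the order of the best $c_\alpha$, and replace this logarithm by that of the degree.

\begin{theorem}\label{thm:crux}
There is an absolute constant $\gamma>0$ such that, for every $0<\alpha<1$, every graph $G$ of average degree $d>0$ satisfies
\[
\nabla(G)\ge\gamma(1-\alpha)\sqrt{dC_\alpha(G)}
\qquad\text{and}\qquad
\ccl(G)\ge\gamma(1-\alpha)\sqrt{\frac{dC_\alpha(G)}{\log(d+2)}}.
\]
\end{theorem}

Square grids show that the factor $1-\alpha$ is needed in both bounds. The first bound is also tight for arbitrarily large $d$; see Section~\ref{sec:tight}. The factor $\sqrt{\log d}$ is needed for $G(n,d/n)$, whose crux is linear in $n$ and whose largest complete minor has order $\Theta(\sqrt{nd/\log d})$~\cite{FKO}. We do not determine whether the second bound is tight when $\alpha\to1$ and $d\to\infty$ together.

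We deduce Theorem~\ref{thm:crux} from a separator theorem. For $D\ge1$, let $\sep_D(G)$ be the minimum of $|S|+|E_0|/D$ over all $S\subseteq V(G)$ and $E_0\subseteq E(G)$ such that every component of $G-S-E_0$ has at most $|G|/2$ vertices.

\begin{theorem}\label{thm:sep}
For every graph $G$ on $n\ge2$ vertices and every $D\ge1$,
\[
\sep_D(G)=O\bigl(\nabla(G)\sqrt{n/D}\bigr)
\qquad\text{and}\qquad
\sep_D(G)=O\bigl(\ccl(G)\sqrt{n\log(2D)/D}\bigr).
\]
\end{theorem}

The case $D=1$ is the theorem of~\cite{Lin,CLS}, and we use a weighted form of their hitting lemma. Theorem~\ref{thm:sep} also contains the theorem of~\cite{LXZ}, with linear dependence on $\varepsilon$.

The proof balances two effects. We repeatedly extract the densest piece of the graph that is not hidden behind a small cut, and link its vertices to the rest by Menger's theorem. If the last piece has degree $\beta$, then, after the hidden pieces are replaced by cliques, what remains is $O(\beta)$-sparse in a suitable sense. Connecting two vertices then costs an amount proportional to $\beta$, but each vertex brings $\beta$ edges with it. The two factors cancel.

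\paragraph{Organization of the paper.}
Section~\ref{sec:not} fixes notation and lists the results we cite. Section~\ref{sec:proof} proves both theorems, using lemmas established in the appendices. Section~\ref{sec:app} contains applications and the extremal construction.

\section{Notation}\label{sec:not}

Graphs are finite and simple. We write $|G|$, $e(G)$, $d(G)$ and $\Delta(G)$ for the order, size, average degree and maximum degree. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last. A graph is \emph{almost regular} if it has an edge and its maximum degree is at most $10^5$ times its minimum degree. Implied constants in the conclusion of a lemma depend only on those in its hypothesis.

A \emph{weighted graph} $H$ carries weights $c:V(H)\to(0,1]$. A \emph{haven of order $K$} assigns to each $S$ with $c(S)<K$ the vertex set $U(S)$ of a component of $H-S$, so that $U(S')\subseteq U(S)$ whenever $S\subseteq S'$. We use two observations without comment. If $c(S\cup X)<K$ and $U(X)$ misses $S$, then $U(X)\subseteq U(S)$. If $X$ meets every $A$--$B$ path, then $U(X)$ misses $A$ or $B$.

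\begin{lemma}\label{lem:known}
Let $s\ge1$ be an integer.
\begin{enumerate}
\item {\rm\cite{Ko,Th}} Every graph has $\ccl(G)=\Omega(\nabla(G)/\sqrt{\log(\nabla(G)+2)})$.
\item {\rm(Mader; see~\cite{Ma,BT})} Average degree $4s$ forces an $s$-connected subgraph. Average degree $2s$ forces a minor with at most $2s$ vertices and minimum degree at least $s$.
\item {\rm\cite{BT}} In a $22s$-connected graph, any $s$ disjoint pairs of vertices can be joined by disjoint paths.
\item {\rm\cite{Conf}} Suppose nonnegative demands on the vertices can be sent fractionally to a set $Z$ so that each vertex, including sources and sinks, carries at most $L$. Then there are disjoint connected sets $A_z\ni z$ $(z\in Z)$ and subsets $F_z\subseteq A_z$, each of demand at most $L$, which together hold a third of the total demand or more.
\end{enumerate}
\end{lemma}

For the second part of (ii), take a minor that is minimal subject to having average degree at least $2s$, and then the neighborhood of a vertex of minimum degree.

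\begin{lemma}[{\cite[Theorem~1.1 and Lemma~3.2(i)]{WY}}]\label{lem:WY}
Let $d(G)>0$ and $0<\alpha<1$.
\begin{enumerate}
\item $\nabla(G)=\Omega(\sqrt{d(G)C_{1/2}(G)})$.
\item There are a subgraph $K$ with $|K|\ge C_\alpha(G)$ and $d':=d(K)\ge\max\{1,d(G)/2\}$, and a number $\eta<1$ with $\eta=\Omega\bigl((1-\alpha)/\log^2(\mathrm e+|K|/C_\alpha(G))\bigr)$, with the following property. If $V(K)$ is partitioned into $X,Y,Z$ with $0<|X|\le3|K|/4$ and $|Y|\le\eta|X|$, then $e_K(X,Z)\ge\frac32\eta d'|X|$.
\end{enumerate}
\end{lemma}

Consider a separator $(S,E_0)$ of this $K$ with $|S|\le\eta|K|/4$. Some union $X$ of the remaining components has $|K|/4\le|X|\le3|K|/4$, so $|E_0|\ge\eta d'|K|/4$. Hence $\sep_{d'}(K)\ge\eta|K|/4$, and therefore
\begin{equation}\label{eq:extract}
\sep_{d'}(K)\sqrt{d'/|K|}=\Omega\bigl((1-\alpha)\sqrt{d'C_\alpha(G)}\bigr).
\end{equation}

\section{Proof of Theorem~\ref{thm:crux}}\label{sec:proof}

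\subsection{Auxiliary lemmas}

Let $H$ be a weighted graph with a haven of order $20\kappa$, and let $H$ be an induced subgraph of $G^*$. Call $S\subseteq V(H)$ \emph{robust} if $c(S)\le4\kappa$ and, whenever $c(T)\le4\kappa$, the vertices of $S$ with no neighbor in $U(S\cup T)$ have total weight at most $c(T)$. An \emph{anchored set} is a connected set $A\subseteq V(G^*)\setminus U(S)$ with a specified subset of $A\cap S$, its \emph{feet}. The first lemma produces our minors and is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:minors}
Let $S$ be robust and $\sum_vc(v)^2=O(\kappa)$.
\begin{enumerate}
\item If there are $M$ disjoint anchored sets, each with feet of weight $\Omega(\kappa/M)$, and $M/\sqrt\kappa$ is sufficiently small, then $\ccl(G^*)\ge M/2$.
\item Let $\beta$ be sufficiently large, and let $B$ be a minor of $G^*$ whose branch sets are anchored. Let $\omega:V(B)\to\{1,2,4,\dots\}$ be constant on components, with total $\Theta(\kappa)$. Suppose each $x$ has degree $\Theta(\beta\omega(x))$ and feet of weight $\Omega(\omega(x))$. Then $\nabla(G^*)=\Omega(\sqrt{\kappa\beta})$ and $\ccl(G^*)=\Omega(\sqrt{\kappa\beta/\log\beta})$.
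\end{enumerate}
In each of these minors, the edges between branch sets can be chosen so that those not representing edges of $B$ form a forest.
\end{lemma}

\begin{lemma}\label{lem:anchor}
Let $\kappa$ be a positive integer. Suppose $Z\subseteq V(H)$ has $2\kappa$ vertices and meets $U(X)$ whenever $|X|<\kappa$. Then there are a robust set $S$ and disjoint anchored sets $A_z\subseteq V(H)$ with $z\in A_z$ $(z\in Z)$, whose feet have weight at most $2$ for each $z$ and at least $\kappa/3$ in total.
\end{lemma}

\begin{proof}
Call $S$ \emph{feasible} if $c(S)\le4\kappa$, $U(S)$ misses $Z$, and the demands $c|_S$ can be sent to $Z$ in $H-U(S)$ with load at most $2$ at each vertex. The set $Z$ is feasible. Choose a feasible $S$ with $W:=U(S)$ minimal. We may take $S=N(W)$.

Let $S'$ have minimum weight subject to $U(S')\subseteq W$. Then $S'=N(U(S'))\subseteq W\cup S$. A set meeting every $S'$--$S$ path has weight at least $c(S')$, so the demands $c|_{S'}$ can be sent to $S$ within the capacities $c$. These paths lie in $(W\cup S)\setminus U(S')$. Continuing them along the flow for $S$ shows that $S'$ is feasible, and so $S'=S$. Now let $L$ consist of the vertices of $S$ with no neighbor in $U(S\cup T)$. Then $U((S\setminus L)\cup T)=U(S\cup T)\subseteq W$, whence $c(L)\le c(T)$. Thus $S$ is robust.

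For $A\subseteq S\cup W$, let $r(A)$ be the largest number of disjoint $A$--$Z$ paths that avoid $W$ after their first vertex. This is a matroid rank function. By max-flow min-cut, $c|_A$ can be sent along such paths with load at most $2$ exactly when $g:=2r-c$ is nonnegative on all subsets of $A$. For $v\in W$, the set $S+v$ is not feasible; a flow for it would itself force $c(S+v)\le2|Z|=4\kappa$. So some $A_v\subseteq S$ has $g(A_v+v)<0$. As $g(A_v)\ge0$ and $c(v)\le1$, the set $A_v$ spans $v$ and $g(A_v)<1$.

Taking only sets that increase the rank, we find a union $A$ of at most $r(A)$ sets $A_v$ that spans $W$. On subsets of $S$ the function $g$ is submodular and nonnegative, so $g(A)\le r(A)$. Hence $c(S)\ge c(A)\ge r(A)\ge r(W)$. Menger's theorem gives $r(W)\ge\kappa$. Apply Lemma~\ref{lem:known}(iv) in $H-W$.
\end{proof}

The next four lemmas are proved in Appendix~\ref{app:B}. The first is in the style of Erd\H os and Simonovits~\cite{ES}, and the second is a density increment in the style of~\cite{NPS}. The third is a version of the rooting argument of~\cite{RS,BT}.

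\begin{lemma}\label{lem:regular}
If $0<\Delta(K)\le Rd(K)$, then $K$ has an almost regular subgraph of average degree at least $d(K)/\log^{O(1)}(3R)$.
\end{lemma}

\begin{lemma}\label{lem:boost}
Let $d=d(K)$ and $\lambda$ be sufficiently large. Then $K$ has a minor, with branch sets of size at most $\lambda^2$, which either has average degree $\Omega(\sqrt\lambda\,d)$, or has at most $\lambda d$ vertices and average degree $\Omega(d)$.
\end{lemma}

\begin{lemma}\label{lem:root}
Let $S\subseteq V(K)$, and let $K$ have a minor of minimum degree at least $w\ge2q>0$. Suppose no set $X$ with $|X|<q$ separates $S$ from a branch set disjoint from $X$. Then there are a family $\mathcal F$ of branch sets, each adjacent to at least $w-q$ others in $\mathcal F$, and $q$ disjoint paths from $S$ to $\bigcup\mathcal F$ that meet $\bigcup\mathcal F$ only in their last vertices and end in distinct members of $\mathcal F$.
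\end{lemma}

Given $D\ge1$ and $0<\varepsilon\le1$, a \emph{$\beta$-core} is a graph with minimum degree at least $\beta$ and maximum degree at most $R_\beta\beta$, where $R_\beta:=10^6(1+\beta/(\varepsilon D))^3$.

\begin{lemma}\label{lem:select}
Let $\beta\le D$ be a positive integer, and let $K$ have at most $n$ vertices and contain no $\beta$-core. Consider a digraph whose arcs are edges of $K$, with out-degrees $d^+(v)\le2D$ and in-degrees at most $21D/\varepsilon$. Then $\sum_vd^+(v)^2=O(\beta Dn)$.
\end{lemma}

\subsection{Linked sets and dense clusters}

We now set up the proof of Theorem~\ref{thm:sep}. Put
\[
k:=\sep_D(G),\qquad\varepsilon:=k/n,\qquad b:=\varepsilon D,\qquad t:=k\sqrt{D/n}=\sqrt{kb}.
\]
We must show that $\nabla(G)=\Omega(t)$ and $\ccl(G)=\Omega(t/\sqrt{\log2D})$. Replace $(G,D)$ by the pair $(G',D')$ with $G'\subseteq G$, $|G'|\ge2$ and $1\le D'\le D$ that maximizes $t$. This has two consequences.

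\begin{enumerate}[label=\rm(M\arabic*)]
\item Some separator $(S,E_0)$ has $|S|\le16k$ and $|E_0|\le kD/4$. If $D\ge16$, use $\sep_{D/16}(G)\le4k$. Otherwise replace each edge of an optimal separator by one of its ends.
\item If $K\subseteq G$ has an edge and all its subgraphs have average degree at most $D$, then $d(K)C_{1/2}(K)=O(t^2)$. This follows from~\eqref{eq:extract}.
\end{enumerate}

Fix a large power of two $\beta_0$ and then a much larger constant $t_0$. The case $t\le t_0$ is trivial. If $n\le t_0^2D$, then $d(G)\ge2kD/n\ge2t/t_0$ and $t\le t_0D$, and Lemma~\ref{lem:known}(i) applies. So assume that $t>t_0$ and $k>t_0t$. From now on, implied constants do not depend on $\beta_0$ or $t_0$ unless we say so.

For $|X|<k$, let $U(X)$ be the vertex set of the component of $G-X$ with more than $n/2$ vertices. This is a haven for the unit weights. A set $Z$ is \emph{linked} if $U(X)$ meets $Z$ whenever $|X|<|Z|$. A \emph{state} consists of a linked set $Z$ with $|Z|\le k/10$, together with disjoint connected sets outside $U(Z)$, called \emph{terminals}. Each terminal has a specified, possibly empty, set of its vertices in $Z$, which we call its \emph{ports}.

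For $A\subseteq U(Z)$, a \emph{cut} of $A$ is a smallest set $S\subseteq U(Z)$ such that $|S|\le k/100$ and $U(Z\cup S)$ misses $A$. Its size is the \emph{rank} $\rk(A)$, which is $\infty$ if there is no such set.

The following way of growing a linked set is familiar from~\cite{DGJT}.

\begin{lemma}\label{lem:move}
As long as $|Z|$ stays at most $k/10$, either of the following changes can be made. In both, terminals only grow and $U(Z)$ only shrinks.
\begin{enumerate}
\item Give one more port to a terminal that has one, or create a terminal with one port. This increases $|Z|$ by one, and no terminal loses a port.
\item Given a cut $S$, add disjoint new terminals in $U(Z)\setminus U(Z\cup S)$ with ports in $S$. This increases $|Z|$ by at most $|S|$. The new terminals keep their numbers of ports, and the old ones lose at most $|S|$ ports in total.
\end{enumerate}
\end{lemma}

\begin{proof}
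For (i), put $S=\varnothing$. Choose $Z^+$ such that $U(Z^+)$ misses $Z\cup S$, with $|Z^+|$ minimum and then $U(Z^+)$ minimal. Then $Z^+$ is linked, each of its vertices has a neighbor in $U(Z^+)$, and $|Z|\le|Z^+|\le|Z|+|S|$.

By Menger's theorem there are $|Z^+|$ disjoint $(Z\cup S)$--$Z^+$ paths. Since $S$ is a cut, there are also $|S|$ disjoint $S$--$Z^+$ paths in $G-Z$. Augmenting the latter system, we may assume that the former covers $S$. It then misses at most $|S|$ vertices of $Z$. After their first vertices, these paths lie in $U(Z\cup S)\setminus U(Z^+)$. Add each path that starts at a port to the corresponding terminal, and move the port to its end. This proves (ii).

For (i), the minimality of $U(Z^+)$ shows that $Z^++v$ is linked for every $v\in U(Z^+)$. Take $v$ adjacent to a port of the given terminal, or let $\{v\}$ be the new terminal.
\end{proof}

Below, $\beta$ is a power of two with $\beta\ge\beta_0$. A $\beta$-core in $G[U(Z)]$ is \emph{exposed} if $\beta\le D/2$ and each of its subgraphs of average degree at least $\beta/2$ has rank at least $\beta/2000$. Ranks do not increase as the state changes. So a core that is exposed in some state was exposed in all earlier states. A minimal $\beta$-core is $\beta$-degenerate, so (M2) applies to its subgraphs when $\beta\le D/2$. In particular, such a core exists only if $\beta=O(t)$.

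\begin{lemma}\label{lem:cluster}
Suppose that $\beta=\Omega(b)$ and there is an exposed $\beta$-core. Then there are a cut $S$ and an almost regular minor $J$, with branch sets in $U(Z)\setminus U(Z\cup S)$, such that $\Omega(|J|)$ branch sets meet $S$, and
\[
d(J)=\Omega(\beta),\qquad e(J)=\Omega(b|S|),\qquad e(J)=O(t^2).
\]
\end{lemma}

\begin{proof}
Let $K$ be a minimal exposed $\beta$-core. Call a nonempty $A\subseteq V(K)$ \emph{overloaded} if $|A|\ge4\rk(A)$. Let $\varrho$ be the least rank of an overloaded set. If there is none, put $\varrho=\infty$ and $K_0=K$. Otherwise let $S_0$ be a cut of an overloaded set with $|S_0|=\varrho$, and put $K_0=K-U(Z\cup S_0)$. The vertices of $K_0$ outside $S_0$ keep their degrees, so $d(K_0)\ge3\beta/4$. As $K$ is exposed, $\varrho\ge\beta/2000$. By (M2), $m:=C_{1/2}(K_0)=O(t^2/\beta)=O(k)$.

We first make an observation. Suppose $K$ has a minor with at most $2w$ vertices and minimum degree at least $w$, where $w=\Omega(\beta)$ and $w\le\min\{\varrho,k/100\}$. Suppose the union of its branch sets has a cut $S$. Put $q=\lfloor w/5\rfloor$ and consider $G[U(Z)\setminus U(Z\cup S)]$. If fewer than $q$ vertices avoided a branch set and separated it from $S$ in this graph, they would cut off at least $w-q\ge4q$ branch sets. These would form an overloaded set of rank less than $\varrho$. So Lemma~\ref{lem:root} applies. Adding its paths to the branch sets gives an almost regular minor $J$ with $\Theta(w)$ vertices and $\Theta(w^2)$ edges, in which $q$ branch sets meet $S$.

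\emph{Case 1: $\varrho\le\min\{m,k/100\}$.} By Lemmas~\ref{lem:WY}(i) and~\ref{lem:known}(ii), $K_0$ has a minor as in the observation with $w=\Theta(\sqrt{\beta\varrho})$. Its cut has $|S|\le\varrho$. Then $e(J)=\Theta(\beta\varrho)$, which is both $\Omega(b|S|)$ and $O(t^2)$.

\emph{Case 2: $\varrho>\min\{m,k/100\}$.} Take an $m$-vertex subgraph of $K_0$ of average degree at least $3\beta/8$, and pass to a random subset if $m>k/100$. We get $K'$ with $|K'|\le\min\{m,k/100\}$, $d(K')=\Theta(\beta)$ and $e(K')=O(t^2)$. No subset of $V(K')$ is overloaded, since its rank is at most $|K'|<\varrho$. Apply Lemma~\ref{lem:boost} to $K'$ with $\lambda=\log^CR_\beta$ for a large constant $C$. As $\beta=\Omega(b)$, we have $\lambda^3=O(\beta/b)$.

In the second outcome of that lemma, we obtain a minor as in the observation with $w=\Theta(\beta)$, using $O(\lambda^3\beta)$ vertices. So $|S|=O(\lambda^3\beta)$ and $e(J)=\Theta(\beta^2)=\Omega(b|S|)$.

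In the first outcome, the minor has maximum degree at most $\lambda^2R_\beta\beta$. Classify its edges dyadically by the size of the larger branch set at their ends, and apply Lemma~\ref{lem:regular} to the largest class. If $C$ is large, we obtain an almost regular $J$ with $d(J)\ge\beta$. For some $s\le\lambda^2$, its branch sets have size at most $s$ and those of size at least $s/2$ cover all edges. So their union $A$ has size $\Theta(s|J|)$. A cut $S$ of $A$ has $|A|/4<|S|\le|A|$, and Menger's theorem gives $|S|$ disjoint $A$--$S$ paths in $U(Z)\setminus U(Z\cup S)$. They start in $\Omega(|J|)$ different branch sets, to which we add them. Finally, $e(J)\ge\beta|S|/(2\lambda^2)=\Omega(b|S|)$ and $e(J)\le e(K')$.
\end{proof}

When no core is exposed, we can replace $G[U(Z)]$ by a graph of small weight.

\begin{lemma}\label{lem:reduce}
Suppose there is no exposed $\beta$-core. Then $\beta=\Omega(b)$. Moreover, there is a weighted graph $H$ on a subset of $U(Z)$ with the following properties.
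\begin{enumerate}
\item $\sum_vc(v)^2=O(t^2/\beta)$, and $H$ has a haven $U_H$ of order $\Omega(t^2/\beta)$.
\item $G$ has a matching from $Z$ onto a set $Z'\subseteq V(H)$ such that $|Z'\setminus U_H(X)|\le2|X|$ whenever $|X|$ is less than this order.
\item Every subgraph of $H$ that is a union of two forests is a minor of $G[U(Z)]$, with each vertex contained in its own branch set.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Targets.} Take $E_0$ from (M1), and let $S_1$ be a smallest set such that $G-Z-S_1-E_0$ has no component with more than $n/2$ vertices. Then $k/2\le|S_1|\le16k$. For $|X|\le k/2$, the vertices of $S_1$ outside $U(Z\cup X)$ could be replaced by $X$. Hence
\begin{equation}\label{eq:S1}
|S_1\setminus U(Z\cup X)|\le|X|.
\end{equation}
In particular $S_1\subseteq U(Z)$. As $Z$ is linked, there are $|Z|$ disjoint $Z$--$S_1$ paths. Let $Z'$ be the set of their second vertices. A path whose second vertex is outside $U(Z\cup X)$ meets $X$ or ends outside $U(Z\cup X)$. So $|Z'\setminus U(Z\cup X)|\le2|X|$. Call the vertices of $S_1\cup Z'$ \emph{targets}.

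\emph{The graph $H$.} Start with $H=G[U(Z)]$. We modify $H$ while keeping all targets, all edges of $G[V(H)]$, and property (iii). If $\beta>D/2$, do nothing. Otherwise, suppose $G[V(H)]$ contains a $\beta$-core. It is not exposed, so by Lemma~\ref{lem:known}(ii) it has a $\beta/8$-connected subgraph $Q$ of rank less than $\beta/2000$. There are at most $4\rk(Q)$ disjoint paths from $Q$ to the targets in $G[U(Z)]$, and by (iii) the same holds in $H$.

Let $N$ be a smallest set meeting all these paths in $H$, so that $|N|<\beta/500$. Let $Y$ be the component of $H-N$ containing $Q-N$. It contains no target, and there are $|N|$ disjoint $N$--$Q$ paths in $Y\cup N$. Delete $Y$ and make $N$ a clique.

A union of two forests has at most $2|N|$ edges inside $N$. Since $Q$ is $45|N|$-connected, Lemma~\ref{lem:known}(iii) lets us replace these edges by internally disjoint paths in $Q$ between the ends of the $N$--$Q$ paths. Together with the $N$--$Q$ paths, this gives a union of two forests in the previous graph. So (iii) is preserved.

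Repeat until $G[V(H)]$ contains no $\beta$-core. By induction, the neighborhood in $V(H)$ of each component of $G[U(Z)]-V(H)$ is a clique of $H$ with fewer than $\beta/500$ vertices. If any step was made, then $\beta=O(t)$, and so $\beta<k$.

\emph{Weights.} If $\beta>D/2$, put $c_0\equiv1$ and $X_0=\varnothing$. Otherwise take a maximal digraph on the edges of $G[V(H)]$ with out-degrees at most $\lceil D\rceil$ and in-degrees at most $\lceil20D/\varepsilon\rceil$. Let $X_0$ be the set of vertices attaining this in-degree, so $|X_0|\le k/10$. Let $p(v)$ be the number of neighbors of $v$ in $U(Z)\setminus V(H)$, and put
\[
c_0(v)=\min\{1,(1+d^+(v)+p(v))/D\}.
\]
We have $\sum_vp(v)\le\beta n$. With Lemma~\ref{lem:select}, this gives $\sum_vc_0(v)^2=O(\beta n/D)=O(\beta k/b)$, which also holds when $\beta>D/2$.

If $c_0(v)<1$, then $v$ has at most $c_0(v)D$ neighbors in $U(Z)\setminus X_0$. Suppose $X\subseteq V(H)$ and $G-Z-X-E_1$ has no component with more than $n/2$ vertices. Delete $Z$, $X_0$, $E_1$ and the vertices of $X$ with $c_0=1$, and then the edges from the other vertices of $X$ to $U(Z)\setminus X_0$. This is a separator, so
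\begin{equation}\label{eq:weight}
c_0(X)+|E_1|/D\ge4k/5.
\end{equation}
In particular $c_0(S_1)\ge k/2$. Cauchy--Schwarz gives $\sum_vc_0(v)^2\ge k/64$, and hence $\beta=\Omega(b)$.

If $c_0(X)<k/2$, then by~\eqref{eq:weight} the graph $G-Z-X$ has a component with more than $n/2$ vertices. This component meets $V(H)$. Otherwise it would lie in a component of $G[U(Z)]-V(H)$, whose neighborhood would violate~\eqref{eq:S1}. Its vertices in $V(H)$ lie in a single component of $H-X$, which we take as $U_H(X)$. Finally, put $c=c_0/r$, where $r\ge1$ and $r=\Theta(\beta/b)$. The haven has order $k/(2r)$, and (i) and (ii) follow because $kb=t^2$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Start with the empty state and repeat the following step. Let $\beta\ge\beta_0$ be the largest power of two for which there is an exposed $\beta$-core; we deal at the end with the case that there is none. Lemma~\ref{lem:reduce}, applied to $2\beta$, gives $\beta=\Omega(b)$. Take $S$ and $J$ from Lemma~\ref{lem:cluster}, and call $J$ a \emph{cluster}. Put
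\[
p=\min\{k/100,\ \theta e(J)/b\},
\]
where the constant $\theta$ ensures that $\theta e(J)/b\ge4|S|$. Use Lemma~\ref{lem:move}(ii) to add the branch sets of $J$ as terminals, giving one port to each of the $N$ sets that meet $S$. Then use Lemma~\ref{lem:move}(i) to raise each of these to $\lceil p/N\rceil$ ports. As $N\le|S|\le p$, the step increases $|Z|$ by at most $3p$. Stop when the values of $p$ sum to at least $k/100$. Throughout, $|Z|\le3k/50$.

At the end there are $\Omega(k)$ ports. Indeed, either the last $p$ equals $k/100$, or every step destroyed at most $p/4$ ports. The clusters have $O(t^2)$ edges in total, and each terminal of a cluster $J$ has $O(d(J)/b)$ ports. Let $\beta$ be the value used last. The values of $\beta$ never increase, so every cluster has $d(J)=\Omega(\beta)$, and there is no exposed $2\beta$-core.

Apply Lemma~\ref{lem:reduce} with $2\beta$. Let $G^*$ consist of $G-U(Z)$, the graph $H$ and the matching. Keep a fraction $\min\{1,b/\beta\}$ of the ports of each terminal, rounded up. This leaves $O(d(J)/\beta)$ ports in each terminal and $\Omega(t^2/\beta)$ in total. Choose $2\kappa$ of them, where $\kappa=\Theta(t^2/\beta)$ is small enough that $U_H$ has order at least $20\kappa$. Apply Lemma~\ref{lem:anchor} to their partners in $Z'$, and add each set $A_z$ to the corresponding terminal. The terminals are now anchored. Each has feet of weight $O(d(J)/\beta)$, and the total is at least $\kappa/3$.

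Call a terminal \emph{rich} if its feet have weight at least $\gamma d(J)/\beta$. Since $\sum_J|J|d(J)=O(\kappa\beta)$, for a small constant $\gamma$ the clusters with at least $\gamma|J|$ rich vertices have $\Omega(t^2)$ edges in total. Let $J$ be such a cluster, with minimum degree $w$. There are $\Omega(w|J|)$ edges joining a rich vertex to a vertex with at least $\gamma w/2$ rich neighbors. Contract a matching of $\Omega(|J|)$ of these edges, and delete all vertices that contain no rich terminal. The result has $\Omega(w|J|)$ edges and maximum degree $O(w)$. So it has a subgraph on $\Omega(|J|)$ vertices with all degrees $\Theta(w)$.

Let $B$ be the union of these subgraphs, with $\omega=\Theta(w/\beta)$ on each. Lemma~\ref{lem:minors}(ii) gives minors of $G^*$ of the required size, since $\kappa\beta=\Theta(t^2)$ and $\beta\le D$. The edges of $B$ are represented outside $H$. Thus the edges of $H$ needed for either minor, namely spanning trees of the branch sets and edges between them, form two forests. By Lemma~\ref{lem:reduce}(iii), both are minors of $G$.

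Suppose finally that at some step no core is exposed. Here we let constants depend on $\beta_0$. Lemma~\ref{lem:reduce} gives $b=O(1)$, so $t^2=O(k)$. Take an integer $\kappa=\Theta(t^2)$ with $\kappa\le k/100$ and with $20\kappa$ at most the order in that lemma for $\beta_0$. Let $M$ be a sufficiently small constant multiple of $t$. Create $M$ new terminals with $\lceil2\kappa/M\rceil$ ports each. There is still no exposed core. Apply Lemmas~\ref{lem:reduce} and~\ref{lem:anchor} to $2\kappa$ of the new ports as above. Then $\Omega(M)$ terminals have feet of weight $\Omega(\kappa/M)$. Lemmas~\ref{lem:minors}(i) and~\ref{lem:reduce}(iii) give $\ccl(G)=\Omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crux}]
Apply Theorem~\ref{thm:sep} with $D=d'$ to the subgraph $K$ in~\eqref{eq:extract}. Both bounds follow, because $d'\ge d/2$ and $x/\log(x+2)$ is increasing.
\end{proof}

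\section{Applications and tightness}\label{sec:app}

\subsection{Small dense subgraphs and edge separators}

The second bound of Theorem~\ref{thm:crux} can be restated as follows.

\begin{corollary}
For $0<\varepsilon<1$, every $K_h$-minor-free graph of average degree $d>0$ has a subgraph of average degree at least $(1-\varepsilon)d$ on $O(h^2\log(d+2)/(\varepsilon^2d))$ vertices.
\end{corollary}

Joret, Lochet and Seweryn~\cite{JLS} found balanced edge separators of size $O(h^2(\log h)^{1/4}\sqrt{Dn})$ in $K_h$-minor-free graphs of maximum degree $D$. We improve the dependence on $h$.

\begin{corollary}
Let $G$ have $n\ge2$ vertices and maximum degree at most $D$, where $D\ge1$.
\begin{enumerate}
\item If $G$ is $K_h$-minor-free, then deleting $O(h\sqrt{Dn\log\min\{2D,h\}})$ edges leaves components with at most $n/2$ vertices.
\item If $G$ has Cheeger constant at least $\varepsilon D$, then $\nabla(G)=\Omega(\varepsilon\sqrt{nD})$ and $\ccl(G)=\Omega(\varepsilon\sqrt{nD/\log2D})$.
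\end{enumerate}
\end{corollary}

\begin{proof}
Replacing each vertex of a separator by its edges gives an edge separator of size at most $D\sep_D(G)$. Now (i) follows from Theorem~\ref{thm:sep} and Lemma~\ref{lem:known}(i). In (ii), every edge separator has at least $\varepsilon Dn/2$ edges, so $\sep_D(G)\ge\varepsilon n/2$.
\end{proof}

\subsection{Subgraphs of Hamming graphs}

The next bound was proved in~\cite{WY} with $d^{-16}$ in place of $(d\log d)^{-1/2}$.

\begin{corollary}
Every subgraph of average degree $d\ge2$ of a Hamming graph over $q$ symbols has a complete minor of order $\Omega\bigl((d\log d)^{-1/2}q^{d/(2(q-1))}\bigr)$.
\end{corollary}

\begin{proof}
By~\cite{STV}, each nonempty subgraph $K$ of the Hamming graph has $|K|\ge q^{d(K)/(q-1)}$. Apply Theorem~\ref{thm:crux} with $\alpha=1-1/d$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

For $\alpha$ bounded away from $0$ and $1$, complete graphs show that the first bound of Theorem~\ref{thm:crux} is tight. Now let $1-\alpha$ be small, and take integers $s\ge(1-\alpha)^{-1}$ and $a=\lceil C(1-\alpha)s\rceil\le s/3$, with $C$ a large constant. Let $\Gamma$ be a cubic expander on $m\ge(1-\alpha)^{-2}$ vertices. Replace each vertex $v$ by a clique $Q_v$ of order $s$, and each edge $uv$ by $a$ \emph{joints}, each adjacent to all of $Q_u\cup Q_v$. The resulting graph $G$ has average degree $d\in[s,2s]$.

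Split each clique edge equally between its ends, and give each joint a share $d/(4s)$ of each of its edges. Every vertex receives $d/2$, and every share is at least $1/4$. So $e(G[X])\le d|X|/2-e(X,\overline X)/4$.

Suppose $|X|\le ms/4$, and let $A=\{v:|Q_v\cap X|>s/2\}$. Each edge of $\Gamma$ leaving $A$ contributes at least $as/2$ edges to $e(X,\overline X)$. All but $2s|A|$ vertices of $X$ have at least $s/2$ neighbors outside $X$. Hence $e(X,\overline X)=\Omega(a|X|)$, and $C_\alpha(G)>ms/4$ if $C$ is large.

In a minor of minimum degree more than $2s$, every branch set contains a joint. Adjacent branch sets then contain joints of a common clique, so the minor has $O(ma^2)$ edges. Therefore $\nabla(G)=O(s+a\sqrt m)=O((1-\alpha)\sqrt{dC_\alpha(G)})$.

\appendix

\section{Proof of Lemma~\ref{lem:minors}}\label{app:A}

Put $\mu(X)=\sum_{v\in X}c(v)^2$. We maintain a set $P$ of removed vertices and a set $F\subseteq S$ of available feet, starting with $P=F=S$. Let $L(T)$ be the set of vertices of $F$ with no neighbor in $U(P\cup T)$. The pair $(P,F)$ is \emph{$a$-robust} if $c(L(T))\le a\,c(T)$ whenever $c(T)\le4\kappa$. Initially it is $1$-robust.

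A \emph{run} with a small parameter $\delta>0$ starts from an $a$-robust pair with $a\le2$. During it we \emph{use} subsets of $U(P)$ of total weight at most $\delta\kappa$, adding them to $P$. At the start and after each use we \emph{prune}: while some $T$ with $c(T)\le4\kappa$ satisfies
\begin{equation}\label{eq:prune}
c(T)<\frac{c(L(T))}{2a}+\delta\mu\bigl(U(P)\setminus U(P\cup T)\bigr),
\end{equation}
we add $T$ to $P$. A foot with no neighbor in $U(P)$ is \emph{lost} and leaves $F$ at once.

The pruned sets have total weight at most $2\kappa+O(\delta\kappa)$, so a run adds weight at most $4\kappa$ to $P$. If $\ell$ is the weight of the lost feet, then $\ell\le a(\ell/(2a)+O(\delta\kappa))$. Thus $\ell=O(\delta\kappa)$. After pruning the pair is $2a$-robust. We make at most two runs, so the haven is always defined.

In the next two lemmas the pair has just been pruned, $W=U(P)$, and $\pi=\mu/\mu(W)$ on $W$. For $A\subseteq W$, let $\operatorname{dist}(v)$ be the least weight of a path in $H[W]$ from $A$ to $v$, not counting $v$. Let $B_\rho(A)=\{v\in W:\operatorname{dist}(v)\le\rho\}$.

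\begin{lemma}\label{lem:ball}
Let $F_A$ be the set of available feet whose neighbors in $W$ all lie in $A$. For $\lambda\ge2$ there is $\rho=O(\delta^{-1}\log\lambda)$ such that $\pi(B_\rho(A))>1/2$ or $\pi(B_\rho(A))\ge\lambda(\pi(A)+c(F_A)/\kappa)$.
\end{lemma}

\begin{proof}
Put $y(\rho)=\pi(B_\rho)+c(F_A)/\kappa$. Every edge of $H[W]$ leaving $B_\tau$ has its inner end in
\[
T_\tau=\{u:\operatorname{dist}(u)\le\tau<\operatorname{dist}(u)+c(u)\}.
\]
So if $c(T_\tau)\le4\kappa$, then $U(P\cup T_\tau)$ lies inside or outside $B_\tau$. Suppose $\pi(B_\tau)\le1/2$. As~\eqref{eq:prune} fails,
\[
c(T_\tau)\ge\min\{4\kappa,\ \delta\mu(W)/2,\ c(F_A)/4+\delta\mu(B_\tau)\}=\Omega(\delta\mu(W)y(\tau)).
\]
Also $\int_\rho^{\rho+1}c(T_\tau)\,d\tau\le\mu(B_{\rho+1}\setminus B_{\rho-1})$. Hence $y(\rho+1)\ge(1+\Omega(\delta))y(\rho-1)$ for $\rho\ge1$, as long as $\pi(B_{\rho+1})\le1/2$.
\end{proof}

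The next lemma is a weighted form of the hitting lemma of~\cite{Lin,CLS}. Our proof is a dual version of their transport argument.

\begin{lemma}\label{lem:hit}
Let $F_1,\dots,F_q\subseteq F$ be disjoint, each of weight at least $f$. Then some connected subset of $W$ of weight $O(\delta^{-1}\sqrt{q\kappa/f})$ has a neighbor in every $F_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ball}, a ball $W_i$ of radius $O(1/\delta)$ around $N(F_i)\cap W$ has $\pi(W_i)=\Omega(f/\kappa)$. As $q\le4\kappa/f$, it suffices to meet every $W_i$.

For $I\subseteq\{1,\dots,q\}$, let $h_I(v)$ be the least weight of a connected subset of $W$ that contains $v$ and meets $W_i$ for all $i\in I$. If $v\in B_\rho(\{u\})$, then $|h_I(u)-h_I(v)|\le\rho+1$. Apply Lemma~\ref{lem:ball} to the set where $h_I$ is at least $\tau$ above, or below, a median. This set has measure $O(\mathrm e^{-\Omega(\delta\tau)})$, so $h_I$ has variance $O(\delta^{-2})$ under $\pi$.

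Let $I$ contain each index independently with probability $p$, with indicators $\xi_i$. Put $g(p)=\E\int h_I\,d\pi$ and $\phi_i=1-\mathbf 1_{W_i}/\pi(W_i)$. Since $h_{I+i}=h_{I-i}$ on $W_i$,
\[
g'(p)=\sum_i\E\int(h_{I+i}-h_{I-i})\phi_i\,d\pi
=\frac1{p(1-p)}\,\E\int h_I\sum_i(\xi_i-p)\phi_i\,d\pi.
\]
Each $\phi_i$ has mean zero and $\int\phi_i^2\,d\pi=O(\kappa/f)$. By Cauchy--Schwarz,
\[
g'(p)=O\bigl(\delta^{-1}\sqrt{q\kappa/f}\big/\sqrt{p(1-p)}\bigr).
\]
This is integrable on $(0,1)$, and $g(0)\le1$. The resulting bound on $g(1)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $(P,F)$ be $2$-robust with $c(P)\le8\kappa$. Consider disjoint connected sets outside $U(P)$, each with available feet of weight at least $f$, arranged in $M$ bundles of at most $m$ sets. Suppose each bundle is nonadjacent to at most $q$ others, and $q+m\le\gamma M^2f^5/\kappa^3$ for a sufficiently small constant $\gamma$. Then $\ccl(G^*)\ge M/2$, and the new edges between branch sets form a forest.
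\end{lemma}

\begin{proof}
Start a run with $\delta$ a small constant multiple of $Mf/\kappa$. A bundle is \emph{intact} while each of its sets has available feet of weight at least $f/2$. Consider the bundles in turn. If the current one is intact, apply Lemma~\ref{lem:hit} to its own sets and to one set from each intact bundle not adjacent to it. Add the resulting set to the bundle and use it. From each of the sets it was required to reach, discard the one foot at which it is attached.

The weight used is $O(M\delta^{-1}\sqrt{(q+m)\kappa/f})\le\delta\kappa$, and the same estimate bounds the number of discarded feet. So the lost and discarded feet have weight $O(\delta\kappa)\le Mf/4$. At least $M/2$ bundles stay intact. They are connected and pairwise adjacent. Each new edge between them joins its own foot to a vertex outside $S$, so these edges form a star forest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minors}]
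Part (i) is Lemma~\ref{lem:bundle} with $m=1$ and $q=M$.

For (ii), choose constants $1\gg\delta\gg\sigma\gg1/\beta$, and call $\omega$ the \emph{mass}. Until the merging is complete, implied constants do not depend on $\delta$ or $\sigma$ unless indicated. The neighbors of $x$ have mass $\Theta(\beta\omega(x)^2)$, so $\omega(x)=O(\kappa/\beta)$.

Make each vertex of $B$ \emph{active} independently with probability $\sigma$. Call $x$ \emph{typical} if it has between $\sigma d_B(x)/2$ and $2\sigma d_B(x)$ active neighbors. By Chebyshev's and Markov's inequalities, we may assume that the active mass is $\Theta(\sigma\kappa)$ and the atypical mass is at most $\sigma^3\kappa$. The typical active vertices then induce a graph $B'$ with $\Omega(\sigma^2\kappa\beta)$ edges and degrees $O(\sigma\beta\omega)$.

Start a run with parameter $\delta$. We will merge vertices of $B'$ through inactive neighbors, called \emph{connectors}. A vertex of $B$ is \emph{spoiled} if it is active, is atypical, has served as a connector, or has lost half the weight of its feet. We check below that the connectors have mass $O(\sigma\kappa)$. So the spoiled mass is $O(\delta\kappa)$. A vertex of $B'$ is \emph{dead} if more than half of its neighbors in $B$ are spoiled. There are $O(\sigma\beta\cdot\delta\kappa+\beta\sigma^3\kappa)$ edges from active to spoiled vertices, so the dead mass is $O(\delta\sigma\kappa)$.

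\emph{Merging.} We maintain disjoint \emph{groups} of vertices of $B'$, initially singletons. Each group lies in its own connected subset of $G^*$. Let $\Gamma$ be the simple quotient of $B'$ on the groups. A group is \emph{healthy} if at most half of its mass is dead. Let $j^*$ be the largest integer with $4^{j^*}\le\delta^3\kappa/\beta$, and put
\[
\delta_j=\delta\bigl(2^{-j/4}+2^{-(j^*-j)/4}\bigr)\qquad(0\le j<j^*).
\]
In round $j$ we merge pairs of groups of mass $2^j$, as long as at least $\delta_j\sigma\kappa/2^j$ of them are healthy. We then discard the remaining groups of mass $2^j$. Adjacent vertices of $B$ have equal mass. So during the round, the groups of mass $2^j$ and their neighbors have mass at most $2^{j+1}$ and degree at most some $\Delta=\Theta(\sigma\beta2^j)$ in $\Gamma$.

To make a merge, choose in each healthy group of mass $2^j$ a living member of least mass. Its unspoiled neighbors have available feet of weight $\Omega(\beta)$. By Lemma~\ref{lem:ball}, a ball of radius $O_\delta(j+1)$ around the neighbors of these feet has measure at least $4^j\beta/(\delta_j^2\kappa)$; note that this quantity is at most $\delta$. Hence some vertex lies in the balls of at least $\sigma\beta2^j/\delta_j$ groups.

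Fix one such group $u$. Merging $u$ with $u'$ destroys $|N_\Gamma(u)\cap N_\Gamma[u']|$ edges, and these numbers sum to at most $\Delta(\Delta+1)$ over all $u'$. So for another such group $u'$, only $O(\delta_j\Delta)$ edges are destroyed. Join $u$ and $u'$ through at most two connectors and a connected subset of $U(P)$ of weight $O_\delta(j+1)$, which we use.

Round $j$ has $O(\sigma\kappa/2^j)$ merges. So the total weight used is $O_\delta(\sigma\kappa)\le\delta\kappa$, and $O(\delta\sigma^2\kappa\beta)$ edges are destroyed. The connector chosen for a healthy group $u$ in round $j$ has mass at most $2^{1-j}\sum_{x\in u}\omega(x)^2$. Summing over all groups and rounds, each $x$ contributes at most $4\omega(x)$. This verifies the bound on the mass of the connectors.

After the last round, discard the unhealthy groups. Altogether the discarded groups have mass $O(\delta\sigma\kappa)$, and so account for $O(\delta\sigma^2\kappa\beta)$ edges. A living vertex $x$ has $\Omega(\beta\omega(x))$ unspoiled neighbors, each of which has $O(\sigma\beta\omega(x))$ active neighbors. By Hall's theorem, we can add a different unspoiled neighbor to the set containing each living vertex.

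Now treat $\delta$ and $\sigma$ as fixed, and put $t=\sqrt{\kappa\beta}$. All groups have mass at least $2^{j^*}=\Omega(t/\beta)$. So $\Gamma$ has $O(t)$ vertices and $\Omega(t^2)$ edges, and each of its branch sets has available feet of weight $f=\Omega(t/\beta)$. In particular $\nabla(G^*)=\Omega(t)$.

\emph{The complete minor.} If $t\le\beta^4$, apply Lemma~\ref{lem:known}(i) to $\Gamma$. Otherwise we form random bundles, as in proofs of the Kostochka--Thomason theorem. Take a subgraph of $\Gamma$ with $N=\Theta(t)$ vertices and minimum degree at least $\gamma N$, for a constant $\gamma>0$. Choose $\lfloor N/m\rfloor$ disjoint $m$-sets at random, where $m=\lceil C\sqrt{\log\beta}\rceil$.

With probability at least $3/4$, at most $4(1-\gamma)^mN$ vertices have no neighbor in a given $m$-set. In that event, any other $m$-set is nonadjacent to it with probability at most $(8(1-\gamma)^m)^m\le\beta^{-4}$, if $C$ is large. So we obtain $M=\Theta(t/m)$ bundles, each nonadjacent to $q=O(t/\beta^4)$ others. Finally,
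\[
M^2f^5/\kappa^3=\Omega\bigl(t/(m^2\beta^2)\bigr),
\]
which exceeds $q+m$ by a large factor because $\beta$ is large and $t>\beta^4$. Lemma~\ref{lem:bundle} gives $\ccl(G^*)=\Omega(t/\sqrt{\log\beta})$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:regular}--\ref{lem:select}}\label{app:B}

We use the following \emph{thinning} twice. Suppose a bipartite graph with $e>0$ edges has degrees at most $\Delta_A$ in $A$ and at most $\Delta_B\le\Delta_A$ in $B$. Keep each vertex of $B$ with probability $\Delta_B/\Delta_A$, and then delete the edges at vertices of degree more than $3\Delta_B$. By Markov's inequality, an edge that is kept survives the deletion with probability at least $1/2$. So some subgraph has maximum degree at most $3\Delta_B$ and average degree at least
\[
\frac{\Delta_Be}{\Delta_A|A|+\Delta_B|B|}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Put $d=d(K)$. Let $A$ be the set of vertices of degree more than $\sqrt R\,d$, so that $|A|\le|K|/\sqrt R$. A third of the edges lie inside $A$, or outside $A$, or between $A$ and its complement. In the last case apply thinning. Each case gives a subgraph of average degree at least $d/12$ in which the ratio of maximum to average degree is at most $36\sqrt R$. After $O(\log\log R)$ repetitions the ratio is at most $10^4$. Now repeatedly delete vertices of degree less than half of this final average.
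\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Put $m=|K|$. Call a vertex of a minor \emph{light} if its branch set has size less than $\lambda$. Repeatedly contract an edge between light vertices with fewer than $d/8$ common neighbors. At least $dm/4$ edges survive. Let $A$ be the set of vertices that are not light or have degree at least $\lambda d$, so that $|A|\le2m/\lambda$.

If $dm/8$ edges miss $A$, then some nonisolated $v\notin A$ has at least a quarter of its neighbors outside $A$. Its neighborhood has fewer than $\lambda d$ vertices and average degree at least $d/32$, as required.

Otherwise let $B$ be the set of vertices outside $A$ with at least $a:=\lceil d/16\rceil$ neighbors in $A$. Then $A\cup B$ spans at least $dm/16$ edges. If $|B|\le m/\sqrt\lambda$, its average degree is $\Omega(\sqrt\lambda\,d)$. So assume $|B|\ge2l|A|$, where $l=\sqrt\lambda/4$. Keep exactly $a$ edges from each vertex of $B$ to $A$, and no other edges. By deleting vertices of low degree, pass to a nonempty subgraph with degrees at least $a/2$ in $B$ and at least $al$ in $A$. We keep the names $A$ and $B$.

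Consider each $u\in A$ in turn. Let $N_u$ be the union of the neighborhoods of the vertices absorbed by $u$ so far. While $|N_u|<al/100$, absorb into $u$ an unused neighbor with at least $a/4$ neighbors outside $N_u$, if there is one. Each $u$ absorbs at most $l/20$ vertices, so the used vertices cover at most $al|A|/20$ edges. Thus nine tenths of the vertices $u$ have at least $al/2$ neighbors that are never used.

If one of these ends with $|N_u|<al/100$, then $N_u$ and $\lceil al/2\rceil$ of those neighbors span a graph with at most $al\le\lambda d$ vertices and average degree at least $a/4$. Otherwise the resulting minor on $A$ has average degree $\Omega(al)$. All branch sets have size at most $2\lambda+l\lambda/20\le\lambda^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
By adding $q$ new vertices joined to all of $S$, we may assume that $|S|=q$ and that $S$ avoids the branch sets. We prove a more general statement by induction on $|K|$. We are given disjoint nonempty sets. Each is either \emph{free}, meaning connected, disjoint from $S$ and adjacent to at least $w$ other sets, or has all its components meeting $S$. Some set is free. No separation $(A,B)$ of order less than $q$ has $S\subseteq A$ and a free set in $B\setminus A$. We claim that the conclusion holds for a family $\mathcal F$ of free sets.

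Suppose there is such a separation of order $q$ with $A\cap B\ne S$. By Menger's theorem, $K[A]$ has $q$ disjoint paths from $S$ to $A\cap B$. Apply induction to $K[B]$, the set $A\cap B$, and the nonempty intersections of the given sets with $B$. Then concatenate the paths.

If there is no such separation, contracting an edge inside a free set preserves the hypotheses, and again induction applies. So we may assume that all free sets are singletons, and take $\mathcal F$ to consist of all of them. At most $q$ sets are not free, so each member of $\mathcal F$ is adjacent to at least $w-q\ge q$ others. Menger's theorem supplies the paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Suppose $\sum_vd^+(v)^2\ge C\beta Dn$ for a large constant $C$. The underlying graph of the digraph then has a subgraph of minimum degree at least $\beta$ and maximum degree at most $23D/\varepsilon$. If $\beta\ge\sqrt\varepsilon D$, this is a $\beta$-core. So assume $\beta<\sqrt\varepsilon D$.

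For some integer $a\ge0$ and $\Delta=2^{1-a}D$, the vertices with $\Delta/2<d^+(v)\le\Delta$ send out $xn$ arcs, where $x=\Omega(C2^{a/2}\beta)$. As $x\le\Delta$, we have $\Delta^3\ge x^2\Delta=\Omega(C^2\beta^2D)$. Keep only these arcs. The vertices of in-degree at most $x/2$ receive at most half of them. So for some $i\ge0$, those of in-degree in $(2^{i-1}x,2^ix]$ receive $\Omega(xn/(i+1)^2)$ arcs. Since $1/\varepsilon<(D/\beta)^2$, we have $i=O(\log(2D/\beta))$.

Apply thinning to the bipartite graph formed by these arcs on separate copies of the tails and heads, and then identify the copies. With $\nu=\min\{\Delta,2^ix\}$, we get a subgraph of $K$ of maximum degree $O(\nu)$ and average degree $\Omega(\nu/(i+1)^2)$. Lemma~\ref{lem:regular} gives an almost regular subgraph of average degree $\Omega(\nu/(i+1)^3)$. For either value of $\nu$, this is at least $10^6\beta$ when $C$ is large.

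Color its edges by Vizing's theorem and keep the $4\cdot10^5\beta$ largest color classes. The result has average degree at least $2\beta$ and maximum degree at most $10^6\beta$. It therefore contains a $\beta$-core, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990).
\bibitem{BT} B. Bollob\'as and A. Thomason, Highly linked graphs, \emph{Combinatorica} 16 (1996).
\bibitem{Conf} J. Chen, R. D. Kleinberg, L. Lov\'asz, R. Rajaraman, R. Sundaram and A. Vetta, (Almost) tight bounds and existence theorems for single-commodity confluent flows, \emph{J. ACM} 54 (2007).
\bibitem{CLS} J. Conroy, H. Le and J. Spalding-Jamieson, $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, arXiv:2611.00663.
\bibitem{DGJT} R. Diestel, K. Yu. Gorbunov, T. R. Jensen and C. Thomassen, Highly connected sets and the excluded grid theorem, \emph{J. Combin. Theory Ser. B} 75 (1999).
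\bibitem{ES} P. Erd\H os and M. Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970.
\bibitem{FKO} N. Fountoulakis, D. K\"uhn and D. Osthus, The order of the largest complete minor in a random graph, \emph{Random Structures Algorithms} 33 (2008).
\bibitem{Crux} J. Haslegrave, J. Hu, J. Kim, H. Liu, B. Luan and G. Wang, Crux and long cycles in graphs, \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{JLS} G. Joret, W. Lochet and M. T. Seweryn, Edge separators for graphs excluding a minor, arXiv:2212.10998.
\bibitem{Ko} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984).
\bibitem{KN} M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, \emph{Int. Math. Res. Not.} (2021).
\bibitem{KS} M. Krivelevich and B. Sudakov, Minors in expanding graphs, \emph{Geom. Funct. Anal.} 19 (2009).
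\bibitem{LXZ} C. Li, L. Xu and B. Zhou, Large complete minors from a Cheeger condition, arXiv:2609.15414.
\bibitem{Lin} X. Lin, On separators in $K_h$-minor-free graphs, arXiv:2610.40270.
\bibitem{LM} H. Liu and R. Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017).
\bibitem{Ma} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972).
\bibitem{NPS} S. Norin, L. Postle and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023).
\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors XIII: The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{STV} R. Squier, B. Torrence and A. Vogt, The number of edges in a subgraph of a Hamming graph, \emph{Appl. Math. Lett.} 14 (2001).
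\bibitem{Th} A. Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).
\bibitem{WY} X. Wang and D. Yang, Embedding dense minors via crux, arXiv:2610.39957.
\end{thebibliography}

\end{document}
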